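\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Rational Curves in Twice the Primitive Class]{Rational Curves in Twice the Primitive Class on K3 are Nodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

We prove the following theorem.

\begin{thm}\label{t1}
Let $(X,L)$ be a general primitively polarized complex K3 surface of genus $g\ge2$. Every reduced curve in $|2L|$ whose components are rational is nodal.
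\end{thm}

Thus every integral rational curve in $|2L|$ has $4g-3$ nodes and no other singularities. For reducible curves, the theorem says that the union of two distinct rational curves in $|L|$ is nodal. This sharpens the theorem of X.~Chen \cite{C2} that each of them is nodal. Write $\sum N_hq^h=\prod_{n\ge1}(1-q^n)^{-24}$.

\begin{cor}\label{c1}
The number of integral rational curves in $|2L|$ is
\[
N_{4g-3}-(g-1)N_g(N_g-1)-gN_g .
\]
\end{cor}

It is conjectured that all integral rational curves in $|mL|$ are nodal, for every $m$. The case $m=1$ is \cite{C2}, extended to positive genus in \cite{C3}. For $m>1$, nodal rational curves are known to exist \cite{C1,CGL}. A monodromy statement that would imply the conjecture for quartics is attributed to Ran in \cite{C1}, but we know of no published proof. For $g=2$, Corollary \ref{c1} is Gathmann's count of $70956$ conics five times tangent to a sextic \cite{G}. The corresponding virtual count for all $g$ is due to Lee and Leung \cite{L-L}; see also the survey \cite{D}. The transversality of two rational curves in $|L|$ is used in \cite{W}, where it is said to follow from an extension of Chen's method. Theorem \ref{t1} settles the case $m=2$ in every genus. We do not prove the conjecture for $m\ge3$.

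Following \cite{B-L} and \cite{C2}, we specialize to an elliptic K3 surface with a section $C$. A curve in $|2L|$ then has two sheets over the base. The hard case is when both tend to $C$, since they may agree to arbitrarily high order. We choose, among all limits of non-nodal curves, one for which this order is least. The leading term of the difference of the sheets then stays bounded when nodal fibers collide, and this bounds the order. Varying the surface rules out all that remains, except for one configuration, which we exclude by a second degeneration.

Two of our tools come from \cite{C2}. The translation $u\mapsto u+\e$ in Lemma \ref{normal} is an all-order version of Chen's twisted ruled surface, and the sequences of zeros and ones in Sec.~\ref{s5} encode his Young diagrams. The series $b$ in Lemma \ref{normal} is a holomorphic analogue of V\~u Ng\d{o}c's invariant \cite{V}. Lemma \ref{crit} is a dual form of the classical first-order condition for equisingularity (see \cite{D-S}).

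\section{Degeneration of K3 Surfaces}\label{s2}

Let $A(t),B(t)$ be binary forms of degrees $8$ and $12$ such that $y^2=x^3+Ax+B$ has at worst rational double points. Let $S$ be its minimal resolution, with zero section $C$ and fiber $F$. Put
\[
\Delta=4A^3+27B^2,\qquad \sigma=dt\wedge dx/y,\qquad L=C+gF.
\]
Then $(S,L)$ lies in the smooth irreducible moduli stack $\mathcal M$ of primitively quasi-polarized K3 surfaces of genus $g$. By the local Torelli theorem, the period $\e=(2\pi i)^{-1}\int_F\sigma$ is a reduced equation of the divisor of deformations of $(S,L,\sigma)$ that keep the fibration.

A very general $S$ has no section other than $C$ and has $24$ nodal fibers $t=t_i$. Their monodromy is the full symmetric group: it is $2$-transitive, since the variety of surfaces with two marked nodes of fibers is irreducible, and a fiber $I_2$ gives a transposition. So in any collision of nodal fibers we may prescribe, by analytic continuation, which $t_i$ take part.

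Call a reduced curve in $|2L|$ \emph{bad} if its components are rational and it is not nodal. Assume that Theorem \ref{t1} fails. Take the components of the locus of bad curves that dominate $\mathcal M$, close them up in the relative linear system, and normalize. We obtain a surjection $M\to\mathcal M$, which is finite because K3 surfaces are not uniruled.

We use two formal deformations $\X$ of $(S,L,\sigma)$ over a ring $\kk[[\e]]$, in which $\e$ is the period of $F$.
\begin{itemize}
\item \emph{Type $r=1$.} The pair $(A,B)$ is generic and $\kk$ is the algebraic closure of the field generated over $\BC$ by its coefficients. We put $a_j=j$ for $j\in\BZ$.
\item \emph{Type $r=8$.} The pair $(A,B)$ is generic among those with a fiber $I_8$ at $t=\infty$. We also adjoin indeterminates $a_1,\dots,a_7$ before taking the algebraic closure, and put $a_0=0$, $a_{j+8}=a_j+1$. The successive components of the fiber $I_8$ are given the periods $(a_j-a_{j-1})\e$.
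\end{itemize}
In both cases the generic fiber lies over the generic point of $\mathcal M$. Let $K=\kk((\e^{1/d}))$ with $d$ sufficiently divisible, and let $|\cdot|$ be its absolute value. A bar denotes reduction.

Let $D\subset\X_K$ be bad, with normalization $f:\Sigma\to\X_K$. In the stable limit of $f$, contract all components that map to a point of the $t$-line. The resulting special fiber $\Sigma_0$ is a double cover of the $t$-line. It is either a smooth rational curve, or two lines joined at a node, or, if $D$ is reducible, two disjoint lines.

\begin{prop}\label{p1}
In type $1$, the limit of every bad curve is the sum of $2C$ and of multiples of singular fibers.
\end{prop}

Suppose, in either type, that the horizontal part of the limit of $D$ is $2C$. Near a point of $C$ on a smooth fiber, take coordinates $(t,w)$ on $\X$ such that $C=\{w=0\}$ and $\sigma=dt\wedge dw$ on $S$. Then $D$ has a monic quadratic equation in $w$. If its roots are $w_1,w_2$, the leading term
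\begin{equation}\label{lead}
(w_1-w_2)\,dt=\e^N\Omega+\cdots
\end{equation}
defines a rational number $N>0$ and a nonzero anti-invariant rational $1$-form $\Omega$ on the normalization of $\Sigma_0$. Neither $N$ nor the quadratic differential $Q=\Omega^2$ on $\BP^1$ depends on the coordinates. The poles of $Q$ lie at the singular fibers.

Call a bad curve in type $1$ \emph{minimal} if its exponent $N$ is as small as possible. We regard its differential $Q$ as a multivalued algebraic function of $(A,B)$.

\begin{lem}\label{bounded}
For a minimal bad curve, $Q$ stays bounded as $(A,B)$ tends to any pair defining a K3 surface, uniformly on compact sets that avoid the singular fibers of the limit.
\end{lem}

\begin{proof}
The curve corresponds to a component of $\{\e=0\}$ in $M$. At every point of this component the curve is $2C$ plus components of singular fibers. So, for $t$ away from these fibers, $(w_1-w_2)^2$ is holomorphic on $M$ near that point. By minimality it vanishes to at least the order of $\e^{2N}$ along every component of $\{\e=0\}$. Since $M$ is normal, $(w_1-w_2)^2/\e^{2N}$ is locally bounded.
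\end{proof}

\begin{prop}\label{p2}
A minimal bad curve has $N\le3$. If $N>2$, then $\Sigma_0$ has a node and all poles of $\Omega$ lie over it.
\end{prop}

\begin{prop}\label{p3}
A minimal bad curve has $N=1$ and reducible $\Sigma_0$. If a suitable nodal fiber is placed at $t=\infty$, then $\Omega=\pm\sum_{i=1}^{23}c_i\,dt/(t-t_i)$ with $c_i\in\BC$, and all but at most two of the $c_i$ equal one number $c\ne0$.
\end{prop}

\begin{prop}\label{p4}
In type $8$ there is no bad curve with horizontal limit $2C$, $N=1$ and $\Omega=\pm c\,d\log\Delta(t)$, $c\in\BC^*$.
\end{prop}

These imply Theorem \ref{t1}. Take a minimal bad curve and let seven of the $t_i$ in Proposition \ref{p3}, including the exceptional ones, tend to $\infty$ to form a general fiber $I_8$. Then $Q$ tends to $c^2(d\log\Delta)^2$. By the proof of Lemma \ref{bounded}, $(w_1-w_2)^2/\e^2$ is holomorphic on $M$ at the limit point. Since $M$ is finite over the smooth stack $\mathcal M$ and all its components are dominant, the deformation of type $8$ lifts to $M$ with such a limit point as center. This contradicts Proposition \ref{p4}.

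Sec.~\ref{s3} develops the local theory at a singular fiber. Propositions \ref{p1}, \ref{p2} and \ref{p3} are proved in Sec.~\ref{s4}, and Proposition \ref{p4} in Sec.~\ref{s5}. Appendix \ref{A} contains two facts about a hypergeometric function, and Appendix \ref{B} proves Corollary \ref{c1}.

\section{Preliminaries}\label{s3}

\subsection{A Residue Criterion}

Let $f:\Sigma\to X$ be the normalization of a reduced curve on a K3 surface over an extension of $\BC$. Let $\delta$ be a $\BC$-derivation of the ground field and $\theta$ a local extension of $\delta$ to $X$, called a \emph{lift}. Extend $\delta$ to $\Sigma$ in any way. Then $\delta f^*-f^*\theta$ is a section of $f^*T_X$, and
\[
\nu_\theta=\sigma(\delta f^*-f^*\theta,\,df)
\]
is a regular $1$-form that does not depend on the extension to $\Sigma$.

Let $P$ be a singular point of the curve which is not a node. There are at most three points $p_i$ over $P$ and nonzero tangent vectors $v_i$ at them with $\sum df(v_i)=0$. If the components of $\Sigma$ are rational, there is a rational function $\ph$ whose only poles are simple poles at the $p_i$, with $\Res_{p_i}\ph\omega=\omega(v_i)$ for all regular $\omega$.

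\begin{lem}\label{crit}
For every lift $\theta$ defined near $P$ we have $\sum_i\Res_{p_i}\ph\,\nu_\theta=\sum_i\nu_\theta(v_i)=0$.
\end{lem}

\begin{proof}
Choose the extension to $\Sigma$ so that it preserves the points $p_i$. At each $p_i$, the vector $\delta f^*-f^*\theta$ then sends a function $h$ vanishing at $P$ to $-(\theta h)(P)$. So it is independent of $i$.
\end{proof}

From now on $\delta$ is a $\BC$-derivation of $\kk$, acting on $K$ coefficientwise. Note that $|\delta a|\le|a|$.

\subsection{The Neighborhood of a Singular Fiber}

Consider a fiber $I_r$, with $r=1$ or $8$. At a nodal fiber we take $r=1$ and $a_j=j$, whatever the type of $\X$. Let $\wt\X$ be the infinite cyclic cover of the formal completion of $\X$ along the fiber, with deck transformation $\gamma$. Put $u_j=a_j\e$.

\begin{lem}\label{normal}
There is a function $u$ on $\wt\X$, and there are charts $(X_j,Y_j)$, $j\in\BZ$, with
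\[
X_jY_j=u-u_j,\qquad Y_jX_{j+1}=1,\qquad \sigma=\pm\,du\wedge dz/z,
\]
where $z=X_0$. For a unit $b\in\kk[[u,\e]]$ we have
\[
\gamma(u,z)=(u+\e,\,q(u)z),\qquad q(u)=b(u)\prod_{j=0}^{r-1}(u+\e-u_j),
\]
and $\gamma^*X_{j+r}=bX_j$. We may assume that $C$ is $\{z=1\}$ modulo $\e$.
\end{lem}

\begin{proof}
The reduced locus of $\wt\X$ is a chain of lines, on which $H^0(\mathcal O)=\kk$ and $H^1(\mathcal O)=0$. So $t$ lifts, the ring of functions is $\kk[[t,\e]]$, and $\wt\X$ is a deformation of the chain over this ring. Such a deformation is determined by the smoothing parameters of the nodes. These are units times $t-t_j(\e)$, as $S$ is smooth. The form $\sigma$ is a unit of $\kk[[t,\e]]$ times $dt\wedge dz/z$; let $u$ be the primitive of this unit that vanishes at the node numbered $0$. This gives the charts, with $u_j$ the value of $u$ at the $j$-th node.

The period of $\sigma$ over a rational curve in $S$ is the sum of the residues of the differences of local primitives of $\sigma$. Since
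\[
Y_j\,dX_j-Y_{j-1}\,dX_{j-1}=(u_{j-1}-u_j)\,d\log X_j-du,
\]
the components have periods $\pm(u_j-u_{j-1})$. So $u_j=a_j\e$, after changing the sign of $u$ if necessary. Finally $\gamma$ preserves $\sigma$ and shifts the nodes by $r$, which gives its form.
\end{proof}

Modulo $\e$ this is Tate's uniformization: $\bar q=u^r\bar b$ is the Tate parameter and $du=\pm\varpi\,dt$, where $dx/y=\varpi\,dz/z$. Let $\delta_t$ and $\delta_u$ be the extensions of $\delta$ that kill $t$ and $u$, respectively. Put
\[
\xi=\delta_u-\delta_t\pmod\e,\qquad \psi=\delta_u\log b .
\]
Thus $\xi$ is a formal vector field on the base.

\begin{lem}\label{jets}
At a nodal fiber, $(\delta A,\delta B)$ modulo $u^e$ corresponds by a linear bijection to the pair $(\xi\bmod u^{e+1},\ \bar\psi\bmod u^{e-1})$. In type $1$, these data can be prescribed at several fibers if the sum of the orders $e$ is at most $9$. In type $8$, they can be prescribed with $e=5$ at any one singular fiber, subject only to $\xi(\infty)=0$.
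\end{lem}

\begin{proof}
By Tate's formulas $(\varpi,\bar q)\mapsto(A,B)$ is a local isomorphism at $\bar q=0$, and $\partial\bar q/\partial B\ne0$. The first claim follows from
\[
d(\delta_tu)=\pm\delta_t\varpi\,dt,\qquad \delta_t\bar q=\frac{d\bar q}{du}\,\delta_tu+\bar q\,\bar\psi .
\]
The second holds since $A$ has $9$ coefficients and $B$ has $13$. In type $8$ we must keep $\delta_t\bar q\equiv0\bmod u^8$ at $\infty$, which imposes $8$ conditions on $\delta B$. The prescription at a nodal fiber imposes $5$ more on $\delta B$ and $5$ on $\delta A$. The prescription at $\infty$ imposes $4$ more on $\delta B$ and $4$ on $\delta A$.
\end{proof}

\subsection{The Curve near a Singular Fiber}

Let the horizontal limit of $D$ be $2C$. Let $W$ be the part of the rigid analytic curve $\Sigma$ that specializes to the given fiber. It consists of two open discs, one disc, or an annulus, according as $\Sigma_0$ is \'etale, branched, or nodal there. The stable limit has no loops, so $W$ lifts to $\wt\X$. The pullback $\tilde u$ of $u$ maps $W$ to the open unit disc with degree two. The function $z$ has zeros and poles only over the points $u_j$.

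We choose the lift so that the ends of $W$ lie at $z\approx1$, as far as possible. If $W$ is an annulus, its second end lies at the image of $z\approx1$ under some $\gamma^n$, and we order the ends so that $n\ge0$. In the other cases put $n=0$. On an annulus we can write
\[
\tilde u=\eta+\zeta_1+\zeta_2,\qquad\zeta_1\zeta_2=\lambda,\qquad|\eta|,|\lambda|<1 .
\]

On the ends we always use the coordinates $u$ and $w=\log z$ of the chart $z\approx1$ of $\X$. So $u=\tilde u-n\e$ on the second end of an annulus. The functions on the ends form a quadratic algebra over the field of bounded Laurent series $\sum c_ju^j$ with $c_j\to0$ as $j\to-\infty$. We use the supremum norm and write $\iota$ and $\Tr$ for the involution and the trace. The symbol $\Res$ without a subscript is the coefficient of $du/u$. Put
\[
G=w-\iota w,\qquad w_+=\tfrac12\Tr w .
\]
Then $|w|<1$, $|G|=|\e|^N$, and $G\,du/\e^N$ reduces to $\Omega$, up to a sign that we absorb in $\Omega$.

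\begin{lem}\label{flux}
Let $W$ be an annulus.
\begin{enumerate}
\item On each end, $\Res w\,du$ is an integral combination of the periods of components of the other singular fibers. In particular it lies in $\BZ\e$ if these fibers are nodal.
\item If $n\ne0$, then $|\eta|\le|\e|$ and $|\lambda|<|\e|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Remove the singular fibers from $C$ and choose a primitive of $\sigma$ on the formal neighborhood of what remains. Its residues on one sheet of $\Sigma$ sum to zero. Hence the numbers $\pm\Res w\,du$ on that sheet, taken over all singular fibers, sum to the period of $C$, which is $-g\e$. At each of the other fibers the sheet is a disc on which $z$ is a unit times $\prod(u-u_j)^{e_j}$, and the residue is $-\sum e_ju_j$.

(2) Let $\rho=\max(|\e|,|\eta|,|\lambda|^{1/2})$. Over $|\tilde u|>\rho$ there are two sheets, on which $|z|=1$ and $|z|=|\tilde u|^{rn}$. If $|\lambda|^{1/2}=\rho$, they meet over the Gauss point of radius $\rho$, which gives $1=\rho^{rn}$. So $|\lambda|^{1/2}<\rho$. Suppose that $|\eta|=\rho>|\e|$. On the annulus $|\tilde u-\eta|<\rho$ the function $z$ is a unit with different absolute values at the two ends, so its winding number $\omega$ is nonzero. At radius $\rho$ its reduction on the first sheet is $(1-\eta/u)^\omega$. Hence $|\Res w\,du|=|\Res u\,dz/z|=\rho$, contrary to (1).
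\end{proof}

For the rest of this section we assume that $\delta$ kills all the $a_j$. The lift to $\wt\X$ that kills all $X_j,Y_j$ gives, up to sign, the regular form
\[
\nu=\delta_u(\log z)\,d\tilde u
\]
on $W$. By Lemma \ref{flux}, neither $\nu$ nor $\delta_uw\,du$ has a residue on any end.

\begin{lem}\label{variation}
If $n=0$, then $\delta_uw_+$ has no polar part and $\delta_u\Omega$ is regular on the normalization of $\Sigma_0$. If $n\ne0$, then $|\lambda|\le|\e|^N$, the polar part of $\delta_uw_+$ has norm less than $|\e|^N$, and that of $\delta_u\Omega$ is $2n\,\overline{\lambda/\e^N}\,\bar\psi(0)\,d(1/u)$.
\end{lem}

\begin{proof}
If $n=0$, then $2\delta_uw_+du=\Tr\nu$ and $\delta_uG\,du=\nu-\iota\nu$. The latter form is regular and exact on $W$, so its normalized reduction is regular.

If $n\ne0$, write $\nu=d(\Phi_++(\zeta_1-\zeta_2)\Phi_-)$ with integral power series $\Phi_\pm(\tilde u)$. On the first end $\nu=\delta_uw\,du$. On the second, $\nu=(\delta_uw+\sum_{j=0}^{n-1}\psi(u+j\e))\,du$. Reducing, we find $2\bar\Phi_-(0)=-n\bar\psi(0)$. On the two ends
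\[
\zeta_1-\zeta_2=\pm\Big(\tilde u-\eta-\frac{2\lambda}{\tilde u-\eta}\Big)+O(\lambda^2).
\]
So the polar parts of $\delta_uw\,du$ are $\pm n\lambda\bar\psi(0)\,d(1/u)$, up to terms of norm less than $|\lambda|$. Some $\delta$ has $\bar\psi(0)\ne0$, and $|\delta_uG|\le|\e|^N$. All the claims follow.
\end{proof}

\begin{cor}\label{polar}
In type $1$, the polar part of $\Omega$ over $t_i$ is
\[
c_i\,u^{-N}du+d_i\,\bar b(0)^{N-2}u^{-2}du,\qquad c_i,d_i\in\BC ,
\]
where $d_i=0$ unless $N>2$ and the node of $\Sigma_0$ lies over $t_i$. In particular $N\ge1$.
\end{cor}

\begin{proof}
Write the polar part as $\sum_{k\ge1}C_ku^{-k}du$, with half-integral $k$ at a branch point. Replacing $(A,B)$ by $(s^4A,s^6B)$ changes neither the surface nor the curve, and divides $\sigma,\e,u$ by $s$. It multiplies $C_k$ by $s^{N-k}$ and $\bar b(0)$ by $s$. By Lemma \ref{variation} each $C_k$ is constant, and hence zero for $k\ne N$, with one exception. If $n\ne0$ and $|\lambda|=|\e|^N$, we only know that $C_2$ is algebraic over $\BC(\bar b(0))$. Homogeneity then gives its form, and $N>2$ by Lemma \ref{flux}. Finally, $\Omega$ must have a pole.
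\end{proof}

\subsection{The Key Identity}

Suppose that a non-nodal singular point $P$ of $D$ specializes to the given singular fiber, and take $\ph$ as in Lemma \ref{crit}. Along each component of $\Sigma_0$, subtract from $\ph$ its value $J_\tau$ at a point with general specialization. Then scale $\ph$ so that the reduction $\bar\ph$ exists and is not zero. It has degree at most $3$ on each component and poles only over the given fiber. On the ends, with the constants subtracted, write
\[
\Tr\ph=\sum_{j\ge0}\mu_ju^{-j-1}+\text{(a power series)}.
\]

\begin{prop}\label{key}
Assume that $N\le3$ in type $1$, or $N=1$ in type $8$. Put $e=3$ if $n=0$ and $e=\lceil N\rceil+3$ otherwise. Then $\mu_0=0$ and $|\mu_j|\le|\e|^{N+1}$ for all $j$. The function $\bar\ph$ is anti-invariant up to an additive constant, and
\begin{equation}\label{keyeq}
\Res\bar\ph\,\delta_u\Omega=\sum_{j=1}^{e-1}\overline{\mu_j/\e^{N+1}}\cdot[u^j]\int_0^u\bar\psi\,du .
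\end{equation}
\end{prop}

\begin{proof}
Solve $T(u+\e)-T(u)=\psi(u)$ with $\e T\in\kk[[u,\e]]$ and $\overline{\e T}=\int_0^u\bar\psi\,du$. Adding $Tz\,\partial/\partial z$ to our lift makes it $\gamma$-invariant, so Lemma \ref{crit} applies. The new form is regular on $W$ and equals $(\delta_uw-T)\,du$ on the ends. With $\ph_-=(\ph-\iota\ph)/2$, the residue theorem gives
\begin{equation}\label{exact}
\Res\ph_-\delta_uG\,du+\Res(\Tr\ph)\,\delta_uw_+du=\Res(\Tr\ph)\,T\,du .
\end{equation}
The constants $J_\tau$ do not contribute. Since a constant may be added to $T$, we have $\mu_0=0$.

Let $\mu=\max|\mu_j|$. We claim that if $\mu\ge|\e|^{N+1}$, then $|\mu_j|<\mu$ for $j\ge e$. For $n=0$ this holds because $\Tr\ph$ is meromorphic on the disc with at most three poles.

Let $n\ne0$. By Lemma \ref{flux}, both ends extend over $|\e|<|u|<1$, with $|z|=1$ in the coordinates of the ends. If one $p_i$ lies in this region, then all do, and they have the same $u$. Since $\sum du(v_i)=0$, the function $\Tr\ph$ is holomorphic there. Each $\ph-J_\tau$ has degree at most $3$, so its norm on $|u|=\rho$ is at most $\rho^{-3}$. Thus
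\[
|\mu_j|\le|\e|^{j-2}\le|\e|^{N+1}\le\mu\qquad(j\ge e).
\]
If equality holds throughout, $\bar\ph$ has a triple pole on one component, and then on both because $\mu<1$. Take a global coordinate $\zeta$ on $\Sigma$ with $W=\{|\lambda|<|\zeta|<1\}$, and write $\ph-J_\tau=R_\tau/\prod(\zeta-\zeta(p_i))$. On $W$ we have $|R_1|=1$ and $|R_2|=|\zeta|^3/\rho^3$ for some $\rho$. As $R_1=R_2$ at the poles, all $|\zeta(p_i)|$ equal $\rho$. The norm on the second end is $1$, so $\rho^2=|\lambda|$. The three values $\tilde u(p_i)$ are then at distance less than $|\e|$ from $\eta$ and congruent modulo $\BZ\e$. So they are equal, which is impossible in degree two. This proves the claim.

In \eqref{exact} the first term has absolute value at most $|\e|^N$. The second is smaller than $\max(\mu,|\e|^N)$, by Lemma \ref{variation}. If $\mu>|\e|^{N+1}$, then by the claim and Lemma \ref{jets} some $\delta$ makes the right side of size $\mu/|\e|$, a contradiction. Hence $\mu\le|\e|^{N+1}$. In particular $\Tr\bar\ph$ has no pole and is constant. Dividing \eqref{exact} by $\e^N$ and reducing gives \eqref{keyeq}.
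\end{proof}

\section{Proofs of Propositions \ref{p1}, \ref{p2} and \ref{p3}}\label{s4}

In this section the type is $1$.

\subsection{Proof of Proposition \ref{p1}}

If the horizontal limit is not $2C$, it is an integral bisection $D_0$ with normalization $\Sigma_0\cong\BP^1$. Its equation is linear in $x$, so $x$ is a rational function of $t$ on $D_0$, and the involution $\iota$ of $\Sigma_0$ is induced by $y\mapsto-y$. We first show that
\begin{enumerate}
\item $D_0$ is nodal;
\item at each point $p\in\Sigma_0$ over a nodal fiber, $z(p)\notin\BP^1(\BC)$.
\end{enumerate}

By Bertini's theorem $H=2AB'-3A'B$ has $18$ simple zeros. They are the critical points of the $j$-invariant $j(t)$ other than the zeros of $AB$. For a zero $\tau$, choose $\delta$ with $2A\,\delta B-3B\,\delta A=H/(t-\tau)$. Then
\[
(\delta A,\delta B)=\frac{(A',B')}{t-\tau}+h\cdot(4A,6B),
\]
where $h$ has at most a simple pole, at $\tau$. So $t\mapsto-1/(t-\tau)$, $x\mapsto2hx$, $y\mapsto3hy$ defines a lift $\theta$ to $S$ with only a simple pole along the fiber over $\tau$. It commutes with $y\mapsto-y$. It kills $j$, the function $\Gamma=xA/B$, and the coordinate $z$ on each nodal fiber.

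This $\delta$ moves the critical value $j(\tau)$ and no other. So the $18$ critical values are distinct. It follows that there is no field strictly between $\kk(j)$ and $\kk(t)$. Indeed, the corresponding cover of the $j$-line could be branched only over $0$ and $1728$, with indices dividing $3$ and $2$.

Suppose that (1) or (2) fails at $p$, and take $\tau\ne t(p)$. The form $\nu_\theta$ on $\Sigma_0$ is anti-invariant, and it vanishes at $p$. If (2) fails, this is because $\theta$ preserves the image of $p$. At a cusp it follows from Lemma \ref{crit}. At a tangency of two branches, apply that lemma to $v$ and $-\iota v$. But $\nu_\theta$ has at most two poles, counted with multiplicity, so $\nu_\theta=0$.

Thus $\theta$ is tangent to $D_0$, and $\delta$ kills the coefficients of the normalized minimal equation between $j$ and $\Gamma|_{D_0}\in\kk(t)$. Since $\delta$ moves a critical value of $j$, we have $\kk(j,\Gamma)\ne\kk(t)$, and so $\Gamma\in\kk(j)$. Then
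\[
y^2=B\,(\Gamma^3B^2/A^3+\Gamma+1)\in B\cdot\kk(j)
\]
has odd order at no point or at $8$ points at least. But $\Sigma_0$ has two branch points. This proves (1) and (2).

By (1), $D$ is nodal away from the singular fibers. By (2), $D_0$ meets each nodal fiber at two distinct smooth points. So $W$ consists of two discs, on which
\[
z=h_\tau(u)\prod_j(u-j\e)^{e_{\tau j}},\qquad\sum_je_{\tau j}=0\qquad(\tau=1,2).
\]
Here the $h_\tau$ are units and $c=\bar h_1(0)/\bar h_2(0)=z(p)^2\notin\BC$. The branches of $D$ through a point of $\wt\X$ are translates of these discs by powers $\gamma^k$.

Suppose first that $|u-j\e|\ge|\e|$ for all $j$ at this point. Then $|z|=1$ on both discs and $|q|<1$, so all branches have the same $k$. They can meet only where $|u|=|\e|$, at a solution of an equation with reduction $cR(u/\e)=1$, $R\in\BQ(u/\e)$. Its roots are simple because $c$ is transcendental.

Now suppose that $V=u-j\e$ has $|V|<|\e|$. On each branch exactly one of $X_j,Y_j$ is a unit on the disc $|V|<|\e|$. Two branches of the same kind do not meet: their units have different absolute values if the $k$'s differ, and leading coefficients with transcendental ratio otherwise. Two branches $X_j=g_1(V)$ and $Y_j=g_2(V)$ are transverse, because the Jacobian is $1-V(\log g_1g_2)'$ and the second term has absolute value less than $1$. So $D$ is nodal, a contradiction.\qed

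\subsection{Proof of Proposition \ref{p2}}

Let $x_i$ be the $x$-coordinate of the node over $t_i$, so that $A(t_i)=-3x_i^2$ and $B(t_i)=2x_i^3$. Let $t_i$ and $t_j$ collide in a cuspidal fiber at which $A'B'\ne0$. Then
\[
x_i\to0,\qquad x_j/x_i\to-1,\qquad t_i-t_j\sim4x_i^3/B' .
\]
In the coordinate $E=(t-t_i)/(t_j-t_i)$ the rescaled surface tends to $y^2=x^3-3x+2-4E$. So the coordinate $u$ at $t_i$ is $\kappa_i(\mathfrak u(E)+o(1))$, where
\begin{equation}\label{model}
\mathfrak u(E)=\int_0^E{}_2F_1(\tfrac16,\tfrac56;1;E)\,dE,\qquad|\kappa_i|\asymp|x_i|^{5/2}.
\end{equation}
Assume that $N>2$, and put $\ell=N-1$.

\emph{Claim. If $\Sigma_0$ is \'etale over $t_i$ and $t_j$, and no branch point of its normalization approaches the cusp, then $c_i=c_j=0$.}

We may assume that $N$ is an integer. Let $t'=(t_i+t_j)/2$. By Lemma \ref{bounded}, the integral of $(t-t')^k\Omega/2\pi i$ around a fixed small circle is bounded. It equals
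\[
(t_j-t_i)^k\Big(c_i\kappa_i^{-\ell}(m_k+o(1))+(-1)^kc_j\kappa_j^{-\ell}(m_k+o(1))\Big),
\]
where $m_k=\Res_0(E-\frac12)^k\mathfrak u^{-\ell-1}d\mathfrak u$. For $\ell\ge3$ and $k=1,2$ we have $m_k\ne0$ by Lemma \ref{A1}, and $3k-5\ell/2<0$. Hence $c_i=c_j=0$.

For $\ell=2$ and $k=1$, the residue at $t_i$ is a fixed multiple of $c_ix_i\varpi'/\varpi$. Now $\varpi$ is a constant times $A^{-1/4}(1+5\Delta/576A^3+\cdots)$, so
\[
144\,x_i\frac{\varpi'}{\varpi}(t_i)=\frac{7A'}{x_i}-\frac{5B'}{x_i^2}.
\]
Also $x_i^{-2}-x_j^{-2}\sim4A'/3B'x_i$. So the sum and the difference of these expressions for $i$ and $j$ are asymptotic to $-10B'/x_i^2$ and $22A'/3x_i$. No nontrivial combination is bounded, and the claim follows.

Let $I=\{i:c_i\ne0\}$. Suppose first that $\Sigma_0$ is irreducible, so that $I\ne\emptyset$. If $|I|\ge3$, then $N$ is an integer and no $t_i$ with $i\in I$ is a branch point. Form three cusps at once from unbranched fibers, each involving an element of $I$. The two branch points miss one of them, contrary to the claim.

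If $|I|\le2$, let $t_i$ with $i\in I$ collide with an unbranched $t_j$, $j\notin I$. Then $(t-t_i)^{2N}Q$ is holomorphic and bounded on a fixed disc. For $k\le\ell$, its $k$-th Taylor coefficient at $t_i$ is that of $c_i^2(t-t_i)^{2N}u^{-2N}du^2$. By Lemma \ref{A2}, for some $k$ with $\ell/3<k\le\ell$ this has size $\asymp|x_i|^{\ell-3k}\to\infty$. This is a contradiction.

So $\Sigma_0$ is reducible. By the claim, the poles of $\Omega$ lie over a single $t_i$, the image of the node. Let $t_i$ collide with another fiber. If $c_i\ne0$ and $N\ge4$, then $\Res_{t_i}(t-t_i)^2\Omega$ is unbounded, again by Lemma \ref{A1}. If $c_i=0$, the coefficient of $dt/(t-t_i)^2$ in $\Omega$ has size $\asymp|x_i|^{1/2-5(N-2)/2}$, so $N\le11/5$. In all cases $N\le3$.\qed

\subsection{Proof of Proposition \ref{p3}}

Let $t_0$ be the point of the base to which a non-nodal singular point $P$ specializes. If its fiber is singular, take the anti-invariant function $\bar\ph$ of Proposition \ref{key}. If its fiber is smooth, $P$ is a zero of order at least $3$ of $(w_1-w_2)^2$, so $Q$ vanishes to order at least $3$ at $t_0$. In that case take $\bar\ph$ anti-invariant, with simple poles over $t_0$ and no others.

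The product $\Theta=\Omega\,d\bar\ph$ is a nonzero quadratic differential on $\BP^1$. Both $\Theta$ and the $1$-form $\bar\ph\,\delta_t\Omega$ have poles only at singular fibers. The difference $\delta_u\Omega-\delta_t\Omega$ is the Lie derivative of $\Omega$ along $\xi$. So the residue theorem gives
\[
\sum_i\Res_{t_i}\Theta\,\xi_i=-\sum_i\Res_{t_i}\bar\ph\,\delta_u\Omega .
\]
Put $e=3$ if $\Sigma_0$ is irreducible and $e=\lceil N\rceil+3$ otherwise. By Lemma \ref{variation} and Proposition \ref{key},
\begin{equation}\label{theta}
\sum_i\Res_{t_i}\Theta\,\xi_i=0
\end{equation}
under two conditions on $\delta$. If the fiber over $t_0$ is singular, we require $\bar\psi\equiv0\bmod u^{e-1}$ there. If $N>2$, we require $\bar\psi(0)=0$ under the node of $\Sigma_0$.

The pole of $\Theta$ at $t_0$ has order at most $e+1$. (If $\Sigma_0$ is irreducible and unbranched over $t_0$, the poles of $\bar\ph$ are simple, as its degree is at most $3$.) The other poles have order at most $2$ if $N\le2$, and at most $3$ otherwise.

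\emph{Step 1: $\Theta$ has at least five poles other than $t_0$ and the branch points.}
Suppose not. We apply Lemma \ref{jets}, with total order at most $3+2+4$ if $\Sigma_0$ is irreducible, $5+4$ if it is reducible and $N\le2$, and $6+2$ if $N>2$. It lets us meet the conditions on $\bar\psi$ while choosing freely all the jets of the $\xi_i$ that occur in \eqref{theta}. So $\Theta$ has no pole at all, which is absurd. By Corollary \ref{polar} and Proposition \ref{p2} it follows that $N=1$ or $N=2$.

\emph{Step 2: $N\ne2$.}
Suppose that $N=2$. We can choose five disjoint pairs $\{t_i,t_j\}$ avoiding $t_0$, with $c_i^2+c_j^2\ne0$. Indeed, if five of the available $c_j$ vanish, pair them with five nonzero ones. Otherwise at least $19$ are nonzero, and any three of these contain such a pair.

Take $\delta A=0$. Then $\delta t_i=-\delta B(t_i)/(x_iA'+B')$ and $\delta x_i=-A'\delta t_i/6x_i$. Since $\varpi(t_i)^{-2}=3x_i$, the term of \eqref{theta} at an unbranched $t_i\ne t_0$ is a fixed multiple of
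\begin{equation}\label{term}
\pm c_i\Big(x_i^{1/2}\bar\ph''-\frac{A'\bar\ph'}{12\,x_i^{3/2}}\Big)\frac{\delta B(t_i)}{x_iA'+B'} .
\end{equation}
Let $Z\subset\BP^1$ be the set of zeros and poles of $(d\bar\ph)^2$. It contains $t_0$ and the branch points, and has at most four elements. Let the five pairs collide in five cusps, at five different rates. Choose the coordinate $t$ so that all limit points are finite, and scale $\bar\ph$ so that $(\bar\ph')^2$ is a quotient of monic polynomials.

Let $\delta B$ be the product of the factors $t-t_i$ for all $t_i\ne t_0$ with the same limit as a point of $Z$, times $(t-t_0)^5$ if the fiber over $t_0$ is singular. Its degree is at most $11$. Then \eqref{theta} holds, and the terms at the zeros of $\delta B$ vanish by Lemma \ref{jets}. At least one pair survives. Near the remaining fibers $\bar\ph'$ tends to a holomorphic unit. By \eqref{term}, the surviving pair with the smallest $x_i$ contributes a term of size $\asymp|x_i|^{-3/2}$, because $c_i^2+c_j^2\ne0$. All other terms are smaller. This is a contradiction.

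\emph{Step 3: the case $N=1$.}
If the fiber over $t_0$ is singular, move it to $\infty$ and put $m=4$. Otherwise move any singular fiber to $\infty$ and put $m=2$. The coefficients of $(A,B)$ now have transcendence degree $21$. Let $\rho_i=\Res_{t_i}\Theta/dt$. Then \eqref{theta} gives
\begin{equation}\label{rel}
\sum_{i=1}^{23}\rho_i\,\delta t_i=0\qquad\text{if }\deg\delta A\le8-m,\ \deg\delta B\le12-m.
\end{equation}
We have
\[
-\Delta'(t_i)\,\delta t_i=(\delta\Delta)(t_i)=18x_i\,(3B\,\delta A-2A\,\delta B)(t_i).
\]
So the map $\delta\mapsto(\delta t_i)$ is injective on this space of dimension $22-2m$, and the relations \eqref{rel} form a space of dimension $2m+1$.

By the residue theorem, the vector $h_1(t_i)/x_i+h_2(t_i)$ is a relation if $\deg h_1\le m+2$, $\deg h_2\le m-2$, and the top coefficients satisfy $h_1^{\rm top}+x_\infty h_2^{\rm top}=0$. If this vector is zero, then $2Ah_1-3Bh_2$ has $23$ zeros, whence $h_1=h_2=0$. So these are all the relations. At each of the at least $21$ unbranched $t_i$ we therefore have
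\[
c_i\,\bar\ph'(t_i)=\rho_i=h_1(t_i)/x_i+h_2(t_i).
\]

Up to a scalar, $\bar\ph'$ depends on at most two parameters if $m=4$, and on at most three if $m=2$. After normalizing it, the coefficients of $A,h_1,h_2,\bar\ph'$ generate a field of transcendence degree at most $20$. Each unbranched $t_i$ lies under a zero of
\[
3h_1^2+A\,(c_i\bar\ph'-h_2)^2 .
\]
If $h_1\ne0$, this function is not identically zero, since $A$ has eight simple roots and so is not a square on a component of $\Sigma_0$. Then these $t_i$ are algebraic over our field. So are the values $B(t_i)$, and so is $B$. This is impossible.

Hence $h_1=0$, and $h_2\ne0$ by Step 1. The coefficients of $h_2$ and $\bar\ph'$ have transcendence degree at most $5$, while the unbranched $t_i$ have transcendence degree at least $20-2m$. So $c\bar\ph'=h_2$ identically, where $c\ne0$ is one of the $c_i$. Thus $\bar\ph$ is a polynomial in $t$, of degree at most $3$, and $\Sigma_0$ is reducible. Finally $c_i=c$ unless $\bar\ph'(t_i)=0$.\qed

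\section{Proof of Proposition \ref{p4}}\label{s5}

Let $D$ be a curve as in the proposition and $P$ a non-nodal singular point. Since $Q$ is a square, $\Sigma_0$ is reducible.

\subsection{The Position of the Singular Point}

The point $P$ does not specialize to a smooth fiber. For $\Omega$ would have a double zero there, so $d(\delta_t\log\Delta)$ would vanish there for all $\delta$. But the $1$-jet of $\delta_t\log\Delta$ is arbitrary, by the count in Lemma \ref{jets}.

At a singular fiber, $\Delta$ is a constant times $(dt/du)^{12}\,\bar q\prod(1-\bar q^k)^{24}$. Write $\xi=\xi(t)\,\partial/\partial t$. If $\bar\psi\equiv0\bmod u^4$, then \eqref{keyeq} reads $\Res\bar\ph''\xi\,dt=0$. By Lemma \ref{jets} this excludes the finite fibers. So $P$ specializes to the fiber $I_8$, and the same identity shows that $\bar\ph$ is linear in $t$. For arbitrary $\delta$ killing the $a_j$ we then have
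\begin{equation}\label{reg}
\Res u^{-1}\delta_u\Omega=\pm c\,\bar\psi'(0).
\end{equation}
Comparing with \eqref{keyeq}, we obtain
\begin{equation}\label{mu}
\mu_0=0,\quad|\mu_1|\le|\e|^2,\quad|\mu_2|=|\e|^2,\quad|\Res\ph\,du|=1\text{ on each end}.
\end{equation}

Choose a lift $\wt P\in\wt\X$ of $P$, with $u$-coordinate $u_*$. Then $p_i$ maps to $\gamma^{k_i}\wt P$ for some $k_i\in\BZ$, and $\tilde u(p_i)=u_*+k_i\e$. If $n=0$, then $\mu_j=\sum du(v_i)(u_*+k_i\e)^j$, so \eqref{mu} gives:
\begin{equation}\label{distinct}
\text{if $n=0$, there are three distinct $k_i$, and all $|du(v_i)|=1$.}
\end{equation}

We claim that $|u_*|\le|\e|$. Suppose not. If $n=0$, the three values $|z(p_i)|$ are distinct, since $|q|<1$. But $z$ is a unit over the disc $|u-u_*|<|u_*|$. The preimage of this disc is either a union of at most two discs, or an annulus with $|z|=1$ at both ends. So $|z|$ takes at most two values there. If $n\ne0$, then $\ph$ has one pole on each sheet, and on $W$ it is $\sum_\tau C_\tau/(\zeta_\tau-\zeta_\tau(p_\tau))$ plus a holomorphic function. Our normalization bounds the $C_\tau$ and the nonconstant part of that function by $1$. So $|\Tr\ph|\le1/|u_*|$ on $|u|=|\e|$, and $|\mu_2|<|\e|^2$. This proves the claim.

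Let $W_\e\subset W$ be the part where $|\tilde u|\le|\e|$, and put $U=\tilde u/\e$. The reduction of $W_\e$ is a double cover of the $U$-line. Either it is smooth and irreducible, or it consists of two sheets. The sheets are disjoint or meet at one point. In the last case the points of $W$ specializing there form an annulus, which we call the \emph{neck}. If $n\ne0$ there is a neck, by Lemma \ref{flux}.

\begin{lem}
The reduction of $W_\e$ is reducible.
\end{lem}

\begin{proof}
Otherwise $W$ is an annulus and $n=0$; let $k_1<k_2<k_3$. The norm $z\cdot\iota z$ has absolute value $1$ on $|\e|<|u|<1$. So $|z|=1$ on $W_\e$ outside the regions $|u-u_j|<|\e|$. By \eqref{distinct}, the $p_i$ lie in such regions, with indices $j_i=j+8k_i$. On the $j$-th region, the maximum principle gives $|X_j|\le|\e|^{-j}$ and $|Y_j|\le|\e|^{j+1}$. The values $|X_{j_i}(p_i)|$ and $|Y_{j_i}(p_i)|$ do not depend on $i$. Hence
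\[
X=\e^{j_2}X_{j_2}\quad\text{and}\quad Y=\e^{-j_2-1}Y_{j_2}
\]
are bounded by $1$ on the middle region, and by $|\e|^8$ at $p_2$.

Since $XY=U-a_{j_2}$, the residue disc of $p_2$ contains a ramification point of $u$. On it $|\zeta_1|=|\lambda|^{1/2}$, so its radius in the coordinate $\zeta_1$ is at least $|\e|$. Let $v=\partial/\partial\zeta_1$ at $p_2$. From $du=\e\,d(XY)$ and $\nu=\e(\delta X\,dY-\delta Y\,dX)$ we get $|du(v)|,|\nu(v)|\le|\e|^8$ for all $\delta$ killing the $a_j$.

The function $1/(\zeta_1-\zeta_1(p_2))$ reduces on the two ends to $\pm1/u$, up to constants. Its trace has a single simple pole, with residue $du(v)$. The residue theorem for its product with $\nu$ now gives $\Res u^{-1}\delta_u\Omega=0$, contrary to \eqref{reg}.
\end{proof}

\subsection{Moving One Period}

We may assume that $J_1=0$. Choose $\kappa\in K$ such that the reductions $\ph_\tau(U)$ of $\e(\ph-J_\tau)/\kappa$ on the sheets $\tau=1,2$ exist and are not both zero. By \eqref{mu}, $|\kappa|\ge1$. The residue classes that contain no $p_i$, and the components of $\Sigma\setminus W_\e$, are discs or annuli on which $\ph$ is holomorphic. So, with $U_*=\overline{u_*/\e}$,
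\[
\ph_\tau=\sum_k\Big(\frac{\alpha_{\tau k}}{U-U_*-k}+\frac{\beta_{\tau k}}{(U-U_*-k)^2}\Big).
\]
A point $p_i$ outside the neck accounts for at most one nonzero $\alpha$. The neck contains at most two of the $p_i$, since these have the same $\tilde u$. It accounts for a pair $\alpha_{1k},\alpha_{2k}$, and for a pair $\beta_{1k},\beta_{2k}$ only if it contains two of the $p_i$. So there are at most five nonzero coefficients.

Put $\alpha=\sum_k\alpha_{1k}$, and expand $\ph_1(U)+\ph_2(U+n)=\sum\hat\mu_jU^{-j-1}$. By \eqref{mu}, $\hat\mu_2\ne0$ exactly when $|\kappa|=1$. If there is a neck, the same is true of $\alpha$. If there is none, $|\kappa|=1$ by \eqref{distinct}. Thus
\begin{equation}\label{hat}
\begin{gathered}
\hat\mu_0=\hat\mu_1=0,\qquad\alpha\ne0\Rightarrow\hat\mu_2\ne0,\\
\hat\mu_2\ne0\Rightarrow\alpha\ne0\quad\text{if there is a neck.}
\end{gathered}
\end{equation}

Scale $\kappa$ so that one coefficient is $1$. The coefficients, together with the reduction of $\e J_2/\kappa$ if it exists, generate a field of transcendence degree at most $4$. For at least six indices $s\in\{1,\dots,7\}$ there is no neck over $a_s+\BZ$, and the corresponding numbers $U_*-a_s$ have transcendence degree at least $5$. Fix such an $s$ for which $Z=U_*-a_s$ is transcendental over that field.

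Let $m_\tau(l)\in\{0,1\}$ be the order of $X_{s+8l}$ at the point of sheet $\tau$ over $u_{s+8l}$. The order of $z$ there is $m_\tau(l)-\mathbf 1_{l<0}$. So $m_\tau(l)=1$ for $l\ll0$ and $m_\tau(l)=0$ for $l\gg0$. Write $m_{\tau k}$ for the sequence $h\mapsto m_\tau(k+h)$. For fixed $\tau$ these sequences are linearly independent.

\begin{lem}\label{maya}
We have $\sum\alpha_{\tau k}m_{\tau k}=0$ and $\sum\beta_{\tau k}m_{\tau k}=0$.
\end{lem}

\begin{proof}
Take $\delta=\partial/\partial a_s$. The lift that kills $u$ and $z$ is regular at $\wt P$, since $Z\notin\BZ$. Its transport by $\gamma^k$ kills $u$ and $z\circ\gamma^{-k}$. The latter differs from $X_{8k}$ by a product of translates of $b^{\pm1}$, and $\delta_ub\equiv0\bmod\e$. So Lemma \ref{crit} gives
\[
\Big|\sum_i\Res_{p_i}\ph\,\delta_u(\log X_{8k_i})\,d\tilde u\Big|<|\kappa| .
\]
Here
\[
\delta_u\log X_{8k}=\delta_u\log z+\sum_l\frac{\mathbf 1_{l<k}-\mathbf 1_{l<0}}{U-a_s-l}.
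\]
The form $\delta_u(\log z)\,d\tilde u$ is regular on $W$ except for simple poles over the points $u_{s+8l}$, with residues $-\e(m_\tau(l)-\mathbf 1_{l<0})$. On the ends its norm is less than $1$ and its residues lie in $\BZ\e$, by Lemma \ref{flux}. Apply the residue theorem to its product with $\ph$, divide by $\kappa$ and reduce. We obtain
\[
\sum_{\tau,k,h}\big(m_{\tau k}(h)-\mathbf 1_{h<0}\big)\Big(\frac{\alpha_{\tau k}}{h-Z}+\frac{\beta_{\tau k}}{(h-Z)^2}\Big)=\overline{d\,\e J_2/\kappa}
\]
for an integer $d$, necessarily zero if $|\e J_2/\kappa|>1$. By the choice of $Z$, the polar part at each $h$ vanishes. Also $\sum\alpha_{\tau k}=\hat\mu_0=0$. Finally $\beta_{1k}+\beta_{2k}=0$, because the trace of $\ph$ under $\tilde u$ has simple poles. The lemma follows.
\end{proof}

\begin{lem}\label{four}
There is a neck, containing exactly one pole $p_1$, and there are two further poles $p_2,p_3$. The four corresponding coefficients $\alpha_{\tau k}$ are all $\pm1$.
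\end{lem}

\begin{proof}
Suppose that $\beta_{1k}\ne0$. Then the neck contains two poles, so $n\ne0$ by \eqref{distinct}. Lemma \ref{maya} gives $m_1=m_2$ and then $\ph_2=-\ph_1$, so $\ph_1$ has a pole only at the neck. Now $\hat\mu_1=n\alpha=0$ and $\hat\mu_2=2n\beta_{1k}\ne0$, contrary to \eqref{hat}. So all $\beta$'s vanish.

Three distinct sequences of zeros and ones are affinely independent. So if at most three $\alpha$'s are nonzero, there are exactly two, one on each sheet, and they are opposite. Then $\alpha\ne0$, while $\hat\mu_1=0$ forces $\hat\mu_2=0$. This also contradicts \eqref{hat}.

Hence there are four nonzero $\alpha$'s, and the poles are placed as stated. Suppose that the four sequences are distinct. Each $h$ where they do not all agree divides the coefficients into two pairs of sum zero, and at least two different divisions occur. So the coefficients agree up to sign. If two of the sequences coincide, then $\ph_2$ is a translate of $-\ph_1$, and each has two poles. If $\alpha\ne0$, then $\hat\mu_1=0$ would again force $\hat\mu_2=0$. So $\alpha=0$, and the coefficients agree up to sign.
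\end{proof}

\subsection{The Neck}

Call $k$ the \emph{level} of $(1,k)$, and $k-n$ the level of $(2,k)$. The points $p_2,p_3$ have different levels. For otherwise they lie on different sheets, and $n\ne0$ by \eqref{distinct}. If the two coefficients at the neck are opposite, then $\hat\mu_1=\pm n$. If they are equal, then $\alpha=0$, and $\hat\mu_1=0$ gives $\hat\mu_2=\pm n^2/2$. Both contradict \eqref{hat}.

On the two sheets $z$ has generic absolute values $1$ and $|\e|^{8n}$. Since branches of different levels meet at $P$, we must have $|u_*-u_j|<|\e|$ for some $j$. Let $(X,Y)=(X_j,Y_j)$ be the chart at $\wt P$, transported to each $p_i$, and let $V=XY$. The same comparison of absolute values shows, after renumbering, that $X$ is a unit on the residue disc of $p_2$ and $Y$ is a unit on that of $p_3$.

Consider the four places $(\tau,k)$ given by the two ends of the neck, by $p_2$ and by $p_3$. Denote their sequences by $m',m'',m^{(2)},m^{(3)}$. At each place, divide $X$ by a power of $\e$, reduce it on the sheet, and take its leading coefficient at $U=a_j+k$. Call these coefficients $C',C'',C^{(2)},C^{(3)}$. The reduction is a power of $\bar b(0)$ times a product of powers of the $U-a_i$. So, for $\delta=\partial/\partial a_s$,
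\[
\delta\log C'=\sum_h\frac{m'(h)-\mathbf 1_{s+8h<j}}{h-Z},
\]
and likewise at the other places. Therefore, if a monomial of degree zero in the four $C$'s lies in $\BC$, the corresponding combination of the four sequences vanishes.

The leading coefficients of $X(P)$ and $Y(P)$, as series in $\e$, are $C^{(2)}$ and $1/C^{(3)}$. The ratio of the two coefficients $\alpha$ at the neck is the reduction of $-\zeta_2/\zeta_1$ at $p_1$. By Lemma \ref{four},
\begin{equation}\label{middle}
\overline{\zeta_1(p_1)^2/\lambda}=\pm1 .
\end{equation}
On the neck $V=(\zeta_1-\rho_1)(\zeta_1-\rho_2)/\zeta_1$, with $\rho_1\rho_2=\lambda$ and $|\rho_1|,|\rho_2|<|\e|$.

\emph{Case 1: $X$ or $Y$ has no zero on the neck.} Suppose it is $X$, with winding number $\omega$. Up to powers of $\e$ and factors reducing to $1$, it equals both $C'\zeta_1^\omega$ and $C''\zeta_2^{-\omega}$. By \eqref{middle}, $(C^{(2)})^2=\pm C'C''$. So $2m^{(2)}=m'+m''$, and the three sequences are equal. But two of them are different translates of one sequence $m_\tau$, which is a contradiction. For $Y$, use $p_3$ instead of $p_2$.

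\emph{Case 2: each has one zero.} Say $X$ is a constant times $\zeta_1^\omega(\zeta_1-\rho_1)$ times a unit of winding number zero. The residue of $V\,d\log X$ around the neck is then
\[
-\omega\rho_1-(\omega+1)\rho_2+O(\lambda/\e),
\]
which is smaller than $|\e|$. Moving the contour to the first end of $W$ changes it by an integral combination of the $u_i$. So it lies in $\kk\e$ by Lemma \ref{flux}, and must be zero. Since $|\lambda/\e|<|\rho_1|,|\rho_2|$, we conclude that
\[
\omega\ne0,-1,\qquad\overline{\rho_2/\rho_1}=-\frac{\omega}{\omega+1}\ne\pm1 .
\]
By \eqref{middle}, the ratios $\zeta_1(p_1)/\rho_1$ and $\zeta_1(p_1)/\rho_2$ reduce to complex numbers other than $0$ and $1$. So the leading coefficient of $X/V^{\omega+1}$ at $p_1$ lies in $\BC^*C'$. It also equals $(C^{(2)})^{-\omega}(C^{(3)})^{\omega+1}$. Hence
\[
m'=-\omega\,m^{(2)}+(\omega+1)\,m^{(3)} .
\]
As $\omega\ne0,-1$, the three sequences are equal. Two of them belong to the same sheet, which is again a contradiction. This proves Proposition \ref{p4} and Theorem \ref{t1}.\qed

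\appendix

\section{Two Lemmas on a Hypergeometric Function}\label{A}

Let $\mathfrak u(E)=E\,{}_2F_1(\frac16,\frac56;2;E)$ be the function in \eqref{model}.

\begin{lem}\label{A1}
Let $\ell\ge3$ be an integer and $R=(E-a)^k$, where $a\in\{0,\frac12\}$ and $k\in\{1,2\}$. Then $\Res_0R\,\mathfrak u^{-\ell-1}d\mathfrak u\ne0$.
\end{lem}

\begin{proof}
By Euler's integral, $\mathfrak u$ is the average of $E(1-sE)^{-1/6}$ for a positive measure on $0<s<1$. So $\im\mathfrak u$ has the sign of $\im E$, and $0$ is the only zero of $\mathfrak u$ on $\BC\setminus[1,\infty)$. The boundary value $\mathfrak u_+$ from above has positive imaginary part on $(1,\infty)$. Since $|\mathfrak u|\asymp|E|^{5/6}$ at infinity and $5\ell/6>2$, the residue equals
\begin{equation}\label{cut}
\frac1{\pi\ell}\im\int_1^\infty\mathfrak u_+^{-\ell}\,dR .
\end{equation}

The function $\mathfrak u_+$ continues across the cut to the quadrant $\re E>\frac12$, $\im E<0$ as
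\[
\mathfrak v(E)=\mathfrak u(E)-i\,\mathfrak u(1-E).
\]
Its imaginary part is positive on $(1,\infty)$ and negative on $[\frac12,1)$. On the vertical side it is $\im\mathfrak u-\re\mathfrak u$, which is negative because $-7\pi/12<\arg\mathfrak u<0$ there. At infinity $\mathfrak v$ is asymptotic to a positive multiple of $e^{i\pi/6}E^{5/6}$. So the harmonic function $\im\mathfrak v$ changes sign exactly twice on the boundary of a large truncated quadrant. Its zero set is therefore a single smooth arc from $1$ to $\infty$, along which $\mathfrak v$ increases from $\mathfrak u(1)>0$ to $\infty$.

Between this arc and the cut we have $\im\mathfrak v>0$, so we may move the path in \eqref{cut} to the arc. Integration by parts gives $\pi^{-1}\int(\im R)\,\mathfrak v^{-\ell-1}d\mathfrak v$. This is negative, since $\im R<0$ in the quadrant.
\end{proof}

\begin{lem}\label{A2}
Let $\ell\in\frac12\BZ$, $\ell>1$, and let $k=3^p$ be the largest power of $3$ not exceeding $\ell$. The coefficient of $E^k$ in $(\mathfrak u/E)^{-2\ell-2}(\mathfrak u')^2$ is not zero.
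\end{lem}

\begin{proof}
Expand in $Z=E/432$ and call the coefficient $b_k$. We have $\mathfrak u/E=\sum g_iZ^i$ and $\mathfrak u'=\sum(i+1)g_iZ^i$, where
\[
(i+1)g_i=\frac{(6i)!}{(3i)!\,(2i)!\,i!},\qquad g_1=30,\quad g_2=4620,\quad g_3=1021020 .
\]
Let $v$ be the $3$-adic valuation. By Legendre's formula, $v((i+1)g_i)=\sum_{h\ge1}\chi(i/3^h)$. Here $\chi$ has period $1$ and equals $0,1,2$ on $[0,\frac16)$, $[\frac16,\frac56)$, $[\frac56,1)$. It follows that $v(g_i)\ge1$ for $i\ge1$, that $v(g_k)=1$, and that $v(g_{k-1})=p$. In particular
\[
b_k\equiv2(k-\ell)g_k\pmod9 .
\]
For $k=1$ this is an equality. So we are done if $p=0$ or $v(\ell)=0$.

Let $p\ge1$ and $s=v(\ell)\ge1$; note that $s\le p+1$. Write $(\mathfrak u/E)^{-2\ell}=\sum y_iZ^i$. The binomial series gives $y_i/(-2\ell)\equiv g_i\bmod9$ for $i\ge1$. Differentiating $\mathfrak u^{-2\ell}$ twice and using $E(1-E)\mathfrak u''=\frac5{36}\mathfrak u$, we get
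\[
2\ell(2\ell+1)b_k=(k-2\ell)(k-2\ell-1)y_k+120\,\ell\sum_{i<k}432^{k-1-i}y_i .
\]
The first term has valuation $s+1+v(k-2\ell)$. Here $v(k-2\ell)\le s$ unless $\ell=2k$, when it is $s+1$. The second term has valuation at least $2s+2$, and at least $2s+3$ if $p\ge2$. So $b_k\ne0$, except possibly when $\ell=6$ and $k=3$. In that case $(y_1,y_2,y_3)=(-360,14760,-458640)$ and $b_3=-52920$.
\end{proof}

\section{Counting Rational Curves in $|2L|$}\label{B}

We prove Corollary \ref{c1} by the bookkeeping of \cite{G}. We may assume that $\operatorname{Pic}X=\BZ L$. By \cite{B-L,C2}, the system $|L|$ contains exactly $N_g$ rational curves, each with $g$ nodes. By \cite{L-L}, the reduced Gromov--Witten invariant of genus $0$ and class $2L$ is $N_{4g-3}+N_g/8$.

By Theorem \ref{t1}, the stable maps of genus $0$ and class $2L$ are of four kinds:
\begin{enumerate}
\item the normalizations of the integral rational curves in $|2L|$;
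\item the normalizations of two distinct rational curves in $|L|$, joined at one of their $2g-2$ common points;
\item two copies of the normalization of one rational curve in $|L|$, joined at the two preimages of one of its $g$ nodes;
\item the double covers of the normalization of a rational curve in $|L|$.
\end{enumerate}
A map of one of the first three kinds is unramified and has no automorphisms. Its normal bundle is the dualizing sheaf of its domain, which has no sections. So it is a reduced isolated point of the moduli space and contributes $1$. The maps of the fourth kind contribute $1/8$ for each curve, by the Aspinwall--Morrison formula (see \cite{G,D}). Subtracting, we find that the number of maps of the first kind is
\[
N_{4g-3}-(2g-2)\binom{N_g}2-gN_g .
\]
For $g=2$ this is $176256-104652-648=70956$, in agreement with \cite{G}.

\end{document}
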